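\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\textbf{A Short Convergence Proof for Relaxed Optimal $k$-thresholding Algorithms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhao proved that relaxed optimal $k$-thresholding (ROT) and its pursuit version (ROTP) stably recover every $k$-sparse vector when the restricted isometry constant of the sensing matrix satisfies $\delta_{3k}\leq 1/5$. We give a short, self-contained proof of this theorem. One lemma bounds the increase of the residual caused by the hard thresholding step, and one chain of inequalities then handles both algorithms. No block decomposition and no separate analysis of the pursuit step are needed. The proof also gives smaller error constants and works under the weaker condition $\delta_{3k}\leq 1/3$.
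\end{abstract}

\section{Introduction}

Let $A\in\mathbb{R}^{m\times n}$ with $m<n$, and let $y=Ax+\nu$ be noisy measurements of a vector $x$ with at most $k$ nonzero entries. A standard model for recovering $x$ is
\begin{equation}\label{L0}
\min_z\{\|y-Az\|_2^2:~\|z\|_0\leq k\},
\end{equation}
where $\|z\|_0$ is the number of nonzero entries of $z$. Iterative hard thresholding \cite{BD09} and hard thresholding pursuit \cite{F11} approach (\ref{L0}) by keeping the $k$ largest magnitudes of a gradient iterate. Zhao \cite{Z20} proposed keeping the $k$ entries that give the least residual instead. This leads to the optimal $k$-thresholding algorithms OT and OTP, whose subproblems are binary. Their practical versions, ROT and ROTP, solve a convex relaxation and apply hard thresholding to the result.

The main theorem on ROT and ROTP \cite[Theorem 4.8]{Z20} is a linear convergence bound, up to the noise level, under the condition $\delta_{3k}\leq 1/5$. Its proof has three parts. A quadratic inequality first bounds the distance from $x$ to the thresholded vector. A tail term is then estimated by sorting the relaxed weights into blocks of size $k$ and showing that the block maxima sum to less than $2$. Finally, the pursuit step is treated through its normal equations and a second quadratic inequality.

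The later analyses known to us also rely on the block decomposition. It appears in the work of Zhao and Luo \cite{ZL21} on repeated compressions, of Xu and Zhang \cite{XZ21} on sub-Gaussian matrices, and of Sun et al.\ \cite{SZZ23} on heavy-ball acceleration. Meng et al.\ \cite{MZK21} quote the resulting estimate in their study of partial gradients.

In this paper we estimate the residual throughout the iteration and pass to the distance from $x$ only at the end. The pursuit step then needs no analysis, because it cannot increase the residual. This is how Zhao treats OT and OTP \cite[Theorem 4.3]{Z20}. To extend his argument to ROT and ROTP, one must control the increase of the residual under hard thresholding. A bound involving the largest eigenvalue of $A^TA$ is given in \cite[Lemma 3.2]{Z20}, but it is not used in the convergence proof there. Our contribution is Lemma \ref{Lem-key}, which bounds the increase using only the restricted isometry property (RIP).

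The lemma combines two familiar ideas. One is to compare the indices that thresholding wrongly drops with those it wrongly keeps, as in \cite{F11}. The other is to apply the RIP to a dense vector through a convex combination of sparse vectors, as in Cai and Zhang \cite{CZ14}; the same idea underlies the $k$-support norm of \cite{AFS12}. No result of these papers is assumed below.

Sections 2 and 3 fix the notation and recall the algorithms. Section 4 contains the proof, the comparison with the constants of \cite{Z20}, and an extension to repeated compressions.

\section{Preliminary}

\subsection{Notation}

Throughout, $k$ is an integer with $1\leq k\leq n$. We write $\mathbf{e}$ for the all-ones vector, $e_i$ for the $i$th coordinate vector, and $u\otimes w$ for the entrywise product. For an index set $S$ with complement $\overline{S}$, the vector $z_S$ agrees with $z$ on $S$ and vanishes on $\overline{S}$. We call $z$ $k$-sparse if its support $\supp(z)$ has at most $k$ elements. The set ${\cal H}_k(z)$ consists of the vectors $z_\Lambda$ such that $|\Lambda|=k$ and $|z_i|\leq |z_j|$ whenever $i\notin\Lambda$ and $j\in\Lambda$.

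\subsection{The polytope of weights}

Let
$$ {\cal P}=\{w\in\mathbb{R}^n:~\mathbf{e}^Tw=k,~0\leq w\leq\mathbf{e}\}. $$
It is well known, and noted in \cite{Z20}, that the extreme points of ${\cal P}$ are binary. Indeed, if $w\in{\cal P}$ has a fractional entry $w_i$, then it has another one $w_j$, since $k$ is an integer. For small $\epsilon>0$, both points $w\pm\epsilon(e_i-e_j)$ lie in ${\cal P}$, so $w$ is not extreme. Hence \emph{a convex function attains its maximum over ${\cal P}$ at a binary vector with $k$ ones.}

\section{Relaxed optimal $k$-thresholding algorithms}

\textbf{ROT and ROTP Algorithms} \cite{Z20}. From the data $(A,y,k)$ and a starting point $x^0$, compute the following for $p=0,1,\dots$
\begin{itemize}
\item[S1.] (Compression.) Form $u^p=x^p+A^T(y-Ax^p)$ and choose
\begin{equation}\label{QP}
w^p\in\arg\min_{w\in{\cal P}}\|y-A(u^p\otimes w)\|_2^2 .
\end{equation}
\item[S2.] (Thresholding.) Choose $v^p\in{\cal H}_k(u^p\otimes w^p)$. In ROT, take $x^{p+1}=v^p$. In ROTP, take
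$$ x^{p+1}\in\arg\min_z\{\|y-Az\|_2^2:~\supp(z)\subseteq\supp(v^p)\}. $$
\end{itemize}
Ties may be broken arbitrarily. In both algorithms,
\begin{equation}\label{descent}
x^{p+1}\textrm{ is $k$-sparse}\quad\textrm{and}\quad\|y-Ax^{p+1}\|_2\leq\|y-Av^p\|_2 .
\end{equation}
We use nothing else about $x^{p+1}$.

\section{Theoretical performance}

\begin{Def}\emph{\cite{CT05}}
The restricted isometry constant $\delta_t$ of $A$ is the least $\delta\geq0$ for which $\left|\|Az\|_2^2-\|z\|_2^2\right|\leq\delta\|z\|_2^2$ whenever $z$ is $t$-sparse.
\end{Def}

Thus $\delta_k\leq\delta_{2k}\leq\delta_{3k}$, and a matrix $B$ formed from at most $t$ columns of $A$ satisfies $\|I-B^TB\|\leq\delta_t$ and $\|B^T\|\leq\sqrt{1+\delta_t}$ in the spectral norm. Applying these two bounds to the columns indexed by $J\cup\supp(h)$ and by $J$, respectively, gives the standard estimate
\begin{equation}\label{RIP}
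\|[(I-A^TA)h+A^T\nu]_J\|_2\leq\delta_t\|h\|_2+\sqrt{1+\delta_k}\,\|\nu\|_2
\end{equation}
for $|J|\leq k$ and $|J\cup\supp(h)|\leq t$.

\subsection{Analysis of ROT and ROTP}

The part of $u\otimes w$ discarded by hard thresholding may be dense. The next lemma shows that its image under $A$ can still be bounded by just $k$ entries of $u$, taken outside any prescribed set of $k$ indices.

\begin{Lem}\label{Lem-key}
Let $u\in\mathbb{R}^n$, $w\in{\cal P}$, $z=u\otimes w$ and $v\in{\cal H}_k(z)$. For every index set $S$ with $|S|=k$, there is a set $J\subseteq\overline{S}$ with $|J|\leq k$ such that
$$ \|A(z-v)\|_2\leq\sqrt{1+\delta_k}\,\|u_J\|_2 . $$
\end{Lem}

\emph{Proof.} Write $v=z_\Lambda$ as in the definition of ${\cal H}_k$. Since $|\Lambda|=|S|$, there is a bijection $\pi:\overline{S}\to\overline{\Lambda}$ that maps $\Lambda\setminus S$ onto $S\setminus\Lambda$ and fixes the remaining indices. As $\Lambda$ carries the largest magnitudes of $z$, we have $|z_{\pi(j)}|\leq|z_j|$ for all $j\in\overline{S}$. So $z_{\pi(j)}=\theta_ju_jw_j$ with $|\theta_j|\leq1$. With these numbers $\theta_j$ fixed, define the linear map
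$$ L(s)=\sum_{j\in\overline{S}}\theta_ju_js_j\,e_{\pi(j)},\qquad s\in\mathbb{R}^n . $$
Then $L(w)=z_{\overline{\Lambda}}=z-v$. The convex function $\|AL(s)\|_2$ attains its maximum over ${\cal P}$ at a binary vector $s^*$ with $k$ ones. Put $J=\supp(s^*)\setminus S$. Since $\pi$ is injective, $L(s^*)$ is a $k$-sparse vector of norm at most $\|u_J\|_2$. Therefore
$$ \|A(z-v)\|_2\leq\|AL(s^*)\|_2\leq\sqrt{1+\delta_k}\,\|u_J\|_2 . \eqno\Box $$

We can now prove the main result.

\begin{Thm}\label{Thm-main}
Let $y=Ax+\nu$, where $x$ is $k$-sparse. Suppose that $\delta_{3k}\leq1/3$ or, more generally, that $\delta_{3k}<\gamma^*$, where $\gamma^*\approx0.3478$ is the positive root of $4\gamma^3+4\gamma^2+\gamma=1$. Then the iterates of ROT or ROTP from any $k$-sparse point $x^0$ satisfy
\begin{equation}\label{error}
\|x^p-x\|_2\leq\rho^p\|x^0-x\|_2+\frac{c}{1-\rho}\|\nu\|_2,
\end{equation}
where
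$$ \rho=(\delta_{2k}+\delta_{3k})\sqrt{\frac{1+\delta_k}{1-\delta_{2k}}}<1,\qquad c=\frac{4+2\delta_k}{\sqrt{1-\delta_{2k}}}. $$
If $\nu=0$, then $x^p\to x$ from every starting point $x^0\in\mathbb{R}^n$.
\end{Thm}

\emph{Proof.} Fix $S\supseteq\supp(x)$ with $|S|=k$, and put
$$ z=u^p\otimes w^p,\qquad g=u^p-x=(I-A^TA)(x^p-x)+A^T\nu . $$
The vector $\mathbf{e}_S$ is feasible in (\ref{QP}), and $u^p\otimes\mathbf{e}_S=x+g_S$. Hence $\|y-Az\|_2\leq\|\nu-Ag_S\|_2$. Let $J\subseteq\overline{S}$ be the set given by Lemma \ref{Lem-key} for $u^p$, $w^p$ and $v^p$. Since $x_J=0$, we have $(u^p)_J=g_J$. The vector $x^{p+1}-x$ is $2k$-sparse, so the RIP and (\ref{descent}) give
\begin{align}
\sqrt{1-\delta_{2k}}\,\|x^{p+1}-x\|_2
&\leq\|y-Ax^{p+1}\|_2+\|\nu\|_2\nonumber\\
&\leq\|y-Az\|_2+\|A(z-v^p)\|_2+\|\nu\|_2\nonumber\\
&\leq\sqrt{1+\delta_k}\,(\|g_S\|_2+\|g_J\|_2)+2\|\nu\|_2 .\label{chain}
\end{align}
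Now $x^p-x$ is supported in $S\cup\supp(x^p)$, a set of at most $2k$ indices. Thus (\ref{RIP}) applies to $g_S$ with $t=2k$ and to $g_J$ with $t=3k$, and (\ref{chain}) yields
$$ \|x^{p+1}-x\|_2\leq\rho\|x^p-x\|_2+c\|\nu\|_2 . $$
The hypothesis gives $\rho^2\leq4\delta_{3k}^2(1+\delta_{3k})/(1-\delta_{3k})<1$, and (\ref{error}) follows by induction. For an arbitrary $x^0$, the point $x^1$ is $k$-sparse, so (\ref{error}) applies to the sequence starting at $x^1$. This proves the last assertion. \hfill$\Box$

\vskip 0.08in

Theorem \ref{Thm-main} contains \cite[Theorem 4.8]{Z20}, including its constants. That theorem assumes $\delta_{3k}\leq1/5$ and asserts (\ref{error}) with $(\rho,c)$ replaced by
$$ \rho'=(\delta_{2k}+2\delta_{3k})\sqrt{\frac{1+\delta_k}{1-\delta_{2k}}}+\delta_{3k},\qquad c'=\frac{5+3\delta_k}{\sqrt{1-\delta_{2k}}}+\sqrt{1+\delta_k} $$
for ROT, and by
$$ \rho''=\frac{\rho'}{\sqrt{1-\delta_{2k}^2}},\qquad c''=\frac{c'}{\sqrt{1-\delta_{2k}^2}}+\frac{\sqrt{1+\delta_k}}{1-\delta_{2k}} $$
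for ROTP. Under that assumption $\rho\leq\rho'\leq\rho''\leq 3/4+1/\sqrt{24}<1$ and $c\leq c'\leq c''$, so both bounds follow from (\ref{error}).

\vskip 0.08in

\emph{Remark 1 (the starting point).} The sparsity of $x^0$ is not stated in \cite[Theorem 4.8]{Z20}, but its proof uses it, and the error bound is false without it. To see this, take $k=1$ and let the rows of $A$ be an orthonormal basis of $\mathbf{e}^\perp$. Then $A^TA=I-\mathbf{e}\mathbf{e}^T/n$ and $\delta_t=t/n$ for $t\leq n$. For $x=e_1$, $\nu=0$ and $x^0=e_1-\mathbf{e}$, the vector $u^0=x^0$ has first entry zero, and hence so does $x^1$. Thus $\|x^1-x\|_2\geq1$, whereas $\rho''\|x^0-x\|_2=O(n^{-1/2})$.

\vskip 0.08in

\emph{Remark 2 (OT and OTP).} These algorithms restrict (\ref{QP}) to binary $w$. The vector $\mathbf{e}_S$ is still feasible and now $v^p=z$, so the term $\|g_J\|_2$ disappears from (\ref{chain}). We obtain (\ref{error}) with
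$$ \rho=\delta_{2k}\sqrt{\frac{1+\delta_k}{1-\delta_{2k}}},\qquad c=\frac{3+\delta_k}{\sqrt{1-\delta_{2k}}}, $$
provided that $\delta_{2k}^3+\delta_{2k}^2+\delta_{2k}<1$. This gives the other recovery theorem of Zhao \cite[Theorem 4.3]{Z20}, and in this case the argument reduces to his.

\subsection{Analysis of repeated compressions}

The algorithms ROT$\omega$ and ROTP$\omega$ of \cite{ZL21}, which include ROTP2 and ROTP3 of \cite{Z20}, compress $\omega\geq1$ times in each iteration. Starting with $z^{(0)}=u^p$, they form $z^{(j)}=z^{(j-1)}\otimes w^{(j)}$ for $j=1,\dots,\omega$, where $w^{(j)}$ solves (\ref{QP}) with $z^{(j-1)}$ in place of $u^p$. Step S2 is then performed with $v^p\in{\cal H}_k(z^{(\omega)})$. The first guarantees for $\omega\geq2$ are due to Zhao and Luo \cite{ZL21}. Our proof covers this case by using Lemma \ref{Lem-key} once for each compression.

\begin{Cor}
Let $x$ and $x^0$ be $k$-sparse and $y=Ax+\nu$. If $\delta_{3k}\leq1/(\omega+2)$, then the iterates of ROT$\omega$ or ROTP$\omega$ satisfy (\ref{error}) with
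$$ \rho=(\delta_{2k}+\omega\delta_{3k})\sqrt{\frac{1+\delta_k}{1-\delta_{2k}}}<1,\qquad c=\frac{2+(\omega+1)(1+\delta_k)}{\sqrt{1-\delta_{2k}}}. $$
\end{Cor}

\emph{Proof.} Take $S$ and $g$ as before, and let $M$ be the maximum of $\|g_J\|_2$ over $J\subseteq\overline{S}$ with $|J|\leq k$. Choose $v^{(j)}\in{\cal H}_k(z^{(j)})$, with $v^{(\omega)}=v^p$. Since $|z^{(j-1)}_i|\leq|u^p_i|=|g_i|$ for $i\in\overline{S}$, Lemma \ref{Lem-key} gives
$$ \|y-Av^{(j)}\|_2\leq\|y-Az^{(j)}\|_2+\sqrt{1+\delta_k}\,M,\qquad j=1,\dots,\omega. $$
Each $v^{(j)}$ is the entrywise product of $z^{(j)}$ and a binary vector in ${\cal P}$, so $\|y-Az^{(j+1)}\|_2\leq\|y-Av^{(j)}\|_2$ for $j<\omega$. Combining these inequalities,
$$ \|y-Av^p\|_2\leq\|y-Az^{(1)}\|_2+\omega\sqrt{1+\delta_k}\,M . $$
Hence the final bound in (\ref{chain}) holds with $\omega M$ in place of $\|g_J\|_2$, and (\ref{RIP}) gives the recursion with the stated constants. Finally, $\rho^2\leq(\omega+1)(\omega+3)/(\omega+2)^2<1$. \hfill$\Box$

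\vskip 0.08in

\emph{Remark 3 (non-sparse signals).} As in \cite{Z20}, these results also apply when $x$ is not $k$-sparse. One replaces $x$ by any $\hat{x}\in{\cal H}_k(x)$ and $\nu$ by $\nu+A(x-\hat{x})$.

\section{Conclusions and future work}

The relaxed algorithms can be analyzed in the same way as the binary ones, at the cost of one extra term in the residual. This proves Zhao's theorem for ROT and ROTP together, and for any other final step satisfying (\ref{descent}). It also weakens the condition $\delta_{3k}\leq1/5$, an improvement asked for in the concluding section of \cite{Z20}. We do not claim that the threshold $\gamma^*$ is sharp. It would be interesting to find the best threshold, and to decide whether repeated compressions admit a RIP condition independent of $\omega$.

\end{document}
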